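# Inheritance of local and global bifurcations in mass action networks under general enlargements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji, Boros and Hofbauer proved that transversely unfolded local bifurcations of equilibria survive six enlargements of a mass action network. We replace these by five broader enlargements. One may attach any module that has a linearly stable positive equilibrium, subject to a rank condition, and we show that this hypothesis on the module is necessary and sufficient. One may also lift dynamics from the quotient by any weakly reversible subnetwork. All five enlargements preserve local bifurcations of equilibria and of periodic orbits, transversely unfolded homoclinic loops, and transverse homoclinic orbits. Under somewhat stronger hypotheses, the enlarged network reproduces the whole original family on any compact set, up to an arbitrarily small $C^k$ error.

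## 1. Known results and what is new

Inheritance theorems infer dynamics of a reaction network from that of a smaller one. Work on multistationarity and oscillation, including [JS, FW, BP, B18, BBH22, B23], has produced six enlargements.

- **E1.** Add a reaction without changing the rank.
- **E2.** Add inflows and outflows of all species.
- **E3.** Insert a new species without changing the rank.
- **E4.** Insert a new species, and add its inflow and outflow.
- **E5.** Add reversible reactions whose net changes in new species are linearly independent.
- **E6.** Split reactions by intermediate complexes whose new-species parts are linearly independent.

To my knowledge, the best general result on bifurcations is the following.

> **Theorem** (Banaji, Boros, Hofbauer [BBH, Theorem 3.2]). A local bifurcation of positive equilibria, unfolded transversely by the rate constants, is inherited under any finite sequence of E1–E6.

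Cappelletti, Feliu and Wiuf [CFW] generalised E2 to certain partially open extensions, for nondegenerate equilibria. Section 5 of [BBH] proposes finding further enlargements that preserve bifurcations, mentioning that of [CFW]. It also proposes going beyond local bifurcations of equilibria. We do both.

1. **More enlargements.** In E1–E6, the added network, viewed on the new species, is always reversible of deficiency zero. We allow any network with a linearly stable positive equilibrium, and this class is exactly right (Theorem 3). We also allow inverse contractions of arbitrary weakly reversible subnetworks, multistep mechanisms, and the flows of [CFW].
2. **More dynamics.** Theorem 1 covers bifurcations of periodic orbits, homoclinic loops and horseshoes. Conserved totals may serve as unfolding parameters. Theorem 2 covers every $C^k$-robust phenomenon on a compact set, under additional hypotheses.
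3. **Lower molecularity.** Unlike E1–E6, our enlargements can lower molecularity. Section 7 gives a network whose Hopf bifurcation is inherited from a planar system by our theorem, but from no smaller network by E1–E6.

Several ingredients are borrowed. The scalings by scarce and abundant species extend those of [B23, BBH22, BBH], and the choice of feed in (D) below comes from [CFW]. Rapid-equilibrium reduction is classical; see [FKW]. The projection in (M) is the Schur-complement reduction of stoichiometry in [HOMH]. Section 5 uses classical averaging [Ha].

## 2. Definitions and results

### 2.1 Networks

A *network* $\mathcal R$ on a finite species set $X$ is a finite list of reactions $a_j\to b_j$ with $a_j,b_j\in\mathbb R^X$. We allow real complexes because quotients of ordinary networks may have them. Put $\gamma_j=b_j-a_j$, $S=\operatorname{span}\{\gamma_j\}$ and $\operatorname{rank}\mathcal R=\dim S$. The mass action system is

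$$\dot x=f(x,\kappa)=\sum_j\kappa_jx^{a_j}\gamma_j,\qquad x>0,\ \kappa>0 .$$

Its *classes* are the positive parts of the cosets of $S$. Trivial reactions $a\to a$ and repeated reactions do not change the set of these systems, so we add or discard them freely. We write $S'$, $S_N$, $S_Q$ for the subspaces of networks $\mathcal R'$, $N$, $Q$.

For $v\in\mathbb R^{X\cup Y}$ write $v=(v^X,v^Y)$. If $N$ is a network on $X\cup Y$, then $N|_Y$ is obtained by erasing the species of $X$ from all complexes.

Call a network *stable* if, for **some** rate constants, it has a positive equilibrium that is linearly stable within its class. Call it *always stable* if one fixed class contains such an equilibrium for **all** rate constants, depending smoothly on them. Networks of rank zero have both properties.

A network is *weakly reversible* if every reaction lies on a directed cycle of complexes. Such networks are stable, and those of deficiency zero are always stable (Lemma 4).

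### 2.2 Five enlargements

Below, $Y$ is a possibly empty set of new species. The network $\tilde{\mathcal R}$ has one reaction $\tilde a_j\to\tilde b_j$ on $X\cup Y$, with vector $\tilde\gamma_j$, for each reaction of $\mathcal R$.

**(A) Attaching a module.** $\mathcal R'=\mathcal R\cup N$, where $N$ is any network on $X\cup Y$ such that $Q=N|_Y$ is stable and

$$\operatorname{rank}\mathcal R'=\operatorname{rank}\mathcal R+\operatorname{rank}Q.\tag{1}$$

**(B) Inserting buffered species.** $\mathcal R'=\tilde{\mathcal R}\cup Q$, where $\tilde{\mathcal R}|_X=\mathcal R$, $Q$ is any stable network on $Y$, and (1) holds.

**(C) Undoing a contraction.** $\mathcal R'=\tilde{\mathcal R}\cup N$, where $N$ is weakly reversible and $\mathbb R^{X\cup Y}=\mathbb R^X\oplus S_N$. The projection $\pi$ onto $\mathbb R^X$ along $S_N$ satisfies $\pi\tilde a_j=a_j$ and $\pi\tilde b_j=b_j$.

**(D) Dilution.** Let $I\subseteq J\subseteq X$. Suppose that the coordinate projection $v\mapsto v^J$ maps $S$ into $S$. Suppose also that, for each $j\in J\setminus I$, the unit vector $e_j$ is congruent modulo $S$ to a vector $\sigma_j\ge0$ supported in $I$. Add outflows of the species in $J$ and inflows of those in $I$.

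**(M) Inserting a mechanism.** $\mathcal R'=\tilde{\mathcal R}\cup N$, where $\tilde a_j=(a_j,0)$ and $Q=\mathcal R'|_Y$ is always stable. Some linear projection $\pi$ onto $\mathbb R^X$ satisfies $\pi\tilde\gamma_j=\gamma_j$ and $\pi S_N=0$.

The known enlargements are special cases.

| Known | Case | Choice |
|---|---|---|
| E1 | (A) | $Y=\emptyset$ |
| E2 | (D) | $I=J=X$ |
| E3 | (B) | $Q$ has no reactions |
| E4 | (B) | $Q=\{0\rightleftharpoons\mathsf Y\}$ |
| E5 | (A) | $Q$ consists of linearly independent reversible pairs |
| E6 | (M) | $Q=\{0\rightleftharpoons\beta_i\}$ |

In the last row, the split reactions are $a_i\to(s_i,\beta_i)\to b_i$. Independence of the $\beta_i$ lets us choose $\pi$ with $\pi(s_i,\beta_i)=b_i$. Every $Q$ in the table is always stable.

The extensions in [CFW, Theorem 1] are also covered. Their conditions (b) and (c) give the two hypotheses of (D), and the extra inflows allowed by their condition (a) are instances of E1.

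### 2.3 Dynamics

A *$c$-parameter family of $\mathcal R$* consists of smooth maps $\kappa(\lambda)>0$ and $p(\lambda)\in\mathbb R^X$ on an open subset of $\mathbb R^c$. It defines the vector field

$$\dot\theta=F(\theta,\lambda):=f(p(\lambda)+\theta,\kappa(\lambda)),\qquad\dot\lambda=0$$

on $\Omega=\{(\theta,\lambda):\theta\in S,\ p(\lambda)+\theta>0\}$. It is a *rate family* if $p$ is constant. More generally, a *family* is any vector field with $\dot\lambda=0$. Maps between families are required to preserve $\lambda$.

Let $\mathcal O$ be an equilibrium or periodic orbit at $\lambda_0$. Suppose it has $d$ critical and $u$ unstable eigenvalues. For a periodic orbit, "eigenvalues" means nontrivial Floquet multipliers.

**Local bifurcations.** Let $h(\xi,\lambda)$, $\xi\in\mathbb R^d$, be the restriction of the family, or of its Poincaré maps, to a parameter-dependent centre manifold, with $\mathcal O$ at $\xi=0$. Let $\Sigma$ be a smooth submanifold of codimension $d+c$ in the jet space $J^\ell(\mathbb R^d,\mathbb R^d)$, invariant under coordinate changes. We require it to consist of jets at zeros (for maps, fixed points) whose eigenvalues are all critical.

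We call $\mathcal O$ a *local bifurcation of type $(\Sigma,u)$* if $(\xi,\lambda)\mapsto j^\ell_\xi h(\cdot,\lambda)$ meets $\Sigma$ transversely at $(0,\lambda_0)$. Any two reduced families have the same $(\ell+1)$-jet after a change of coordinates, so this does not depend on the choices made.

For equilibria these are conditions B1–B3 of [BBH], imposed on the centre manifold as is usual when comparing different dimensions [K]. For periodic orbits the definition includes fold, period-doubling and Neimark–Sacker bifurcations and their degenerations. The case $c=d=0$ gives hyperbolic orbits.

**Homoclinic orbits.** Let $\mathcal O$ be hyperbolic, with continuation $\mathcal O_\lambda$. Put $W^{s}=\bigcup_\lambda W^{s}(\mathcal O_\lambda)\times\{\lambda\}$, and define $W^u$ likewise. An orbit homoclinic to $\mathcal O$ is *transverse* if $W^s$ and $W^u$ are transverse in $\Omega$ along it. Its *type* records $u$ and whether $\mathcal O$ is an equilibrium.

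For $c=1$ and $\mathcal O$ an equilibrium, this is a transversely unfolded homoclinic loop. For $c=0$ and $\mathcal O$ periodic, it implies a horseshoe by the Smale–Birkhoff theorem.

Finally, a submanifold is *invariant* if the vector field is tangent to it. It is *attracting* if there are $C,\alpha>0$ such that, along every orbit segment in it of duration $t$, the linearised flow has norm at most $Ce^{-\alpha t}$ on the quotient by its tangent bundle.

### 2.4 Results

**Theorem 1.** Let $\mathcal R'$ be obtained from $\mathcal R$ by any finite sequence of (A), (B), (C), (D), (M). Suppose a $c$-parameter family of $\mathcal R$ has one of the following:

1. a local bifurcation of an equilibrium;
2. a local bifurcation of a periodic orbit;
3. a transverse homoclinic orbit.

Then some $c$-parameter family of $\mathcal R'$ has one of the same type. If the first family is a rate family, so is the second.

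**Theorem 2.** Suppose in addition that $Q$ is always stable in each step (A), and that (D) occurs at most as the last step. Let $F$ be a family of $\mathcal R$, let $K\subset\Omega$ be compact, and let $k\ge1$ and $\delta>0$. Then there are a family $F'$ of $\mathcal R'$ and a $C^{k+1}$ embedding $\iota$ of a neighbourhood of $K$ onto an attracting invariant manifold of $F'$ such that

$$\|\iota^*F'-F\|_{C^k(K)}<\delta .$$

If $F$ is a rate family, so is $F'$.

Thus every property of $F$ that survives $C^k$-small perturbations on a compact set occurs on an attracting invariant manifold of $\mathcal R'$.

**Theorem 3 (sharpness).** For a network $Q$, the following are equivalent.

1. $Q$ is stable.
2. Every enlargement of the form in (A), with module $Q$ and satisfying (1), preserves all local bifurcations of equilibria, with their types.
3. The same holds with (B) in place of (A).

Theorem 1 retains a transversality hypothesis. For homoclinic orbits it does not assert that the leading eigenvalues are preserved, since the new stable eigenvalues may be weak.

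## 3. Four lemmas

Positive weights on reactions form a *circulation* if the incoming and outgoing weights agree at every complex. The first lemma is classical [Fe]; we need its formula.

**Lemma 4.** Suppose $z>0$ and the fluxes $v_e=k_ez^{a_e}$ of a network form a circulation. Then $z$ is a linearly stable equilibrium. Its Jacobian is $P\operatorname{diag}(1/z)$, where

$$\xi^{\mathsf T}P\xi=-\tfrac12\sum_ev_e(\xi\cdot\gamma_e)^2\quad\text{for all }\xi.\tag{2}$$

Consequently, weakly reversible networks are stable, and those of deficiency zero are always stable.

*Proof.* The circulation property gives $\sum v_e\gamma_e=0$, and differentiation gives $P=\sum v_e\gamma_ea_e^{\mathsf T}$. Put $\alpha_e=\xi\cdot a_e$ and $\beta_e=\xi\cdot b_e$. Then

$$(\beta_e-\alpha_e)\alpha_e=\tfrac12(\beta_e^2-\alpha_e^2)-\tfrac12(\beta_e-\alpha_e)^2 .$$

The first term sums to zero against a circulation, which proves (2).

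Let $\Delta=\operatorname{diag}(1/z)$. For $0\ne s\in S$, the vector $\Delta s$ is not orthogonal to $S$. By (2), $s^{\mathsf T}\Delta s$ is therefore a strict Lyapunov function for $\dot s=P\Delta s$ on $S$.

A weakly reversible network has a circulation, obtained by summing directed cycles. Use it as $k$ and take $z=\mathbf 1$.

If the deficiency is also zero, the Horn–Jackson–Feinberg theorem [Fe] says that, for every $k$, each class has exactly one equilibrium, and its fluxes form a circulation. Smooth dependence on $k$ follows from uniqueness and the implicit function theorem. ∎

We quote the next result.

**Lemma 5 (Fenichel).** Let $w_0$ be smooth on an open set $\Omega$, and let $m\geq1$ be an integer. Consider

$$\dot v=V(v,w,\varepsilon),\qquad\varepsilon^m\dot w=Z(v,w,\varepsilon),\tag{3}$$

with $V,Z$ smooth near the points $(v,w_0(v),0)$. Suppose that $Z=0$ and $D_wZ$ is Hurwitz at these points.

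Given a compact $K\subset\Omega$ and $k\ge1$, there are a neighbourhood $U$ of $K$ and a $C^k$ function $\psi$ on $U\times(-\varepsilon_0,\varepsilon_0)$, with $\psi(\cdot,0)=w_0$, such that the following hold for each $\varepsilon\in(0,\varepsilon_0)$.

- (a) The graph of $\psi(\cdot,\varepsilon)$ is invariant and attracting.
- (b) It is *persistent*: every vector field sufficiently $C^k$-close to (3), on a suitable compact neighbourhood, has an attracting invariant $C^k$ graph over a neighbourhood of $K$. This graph tends to that of $\psi(\cdot,\varepsilon)$ in $C^k$ as the perturbation tends to zero.

In the time $t/\varepsilon^m$, the graph of $w_0$ at $\varepsilon=0$ consists of equilibria and is normally hyperbolic of every order. Part (a) is [F79, Theorem 9.1]. Part (b) is the persistence theorem for normally hyperbolic manifolds ([F71]; [HPS, Theorem 4.1]), after the usual cut-off outside a neighbourhood of $K$. If there is no variable $w$, both parts are trivial.

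We call any of the three objects in Theorem 1 a *feature*. Its *support* is the closure of the orbit in question, a compact subset of $\Omega$.

**Lemma 6 (perturbation).** Let $F$ have a feature. Let $F_\varepsilon$ be families defined near its support, jointly $C^k$ in $(\theta,\lambda,\varepsilon)$ with $k$ sufficiently large, and with $F_0=F$. For small $\varepsilon$, $F_\varepsilon$ has a nearby feature of the same type.

*Proof.* For a local bifurcation, take a centre manifold of the vector field or Poincaré map with $\varepsilon$ as an additional parameter. The jet map of the reduced family is $C^1$ in $(\xi,\lambda,\varepsilon)$. By the implicit function theorem, its transverse intersection with $\Sigma$ persists. At the new point, the $d$ tangential eigenvalues are critical by the definition of $\Sigma$, and the others stay on their sides of the critical set. So the $\varepsilon$-slice is a centre manifold there, and $u$ is unchanged.

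For a homoclinic orbit, compact pieces of $W^s$ and $W^u$ vary continuously in $C^1$ with $\varepsilon$. Their transverse intersection therefore persists. ∎

**Lemma 7 (lifting).** Let $F$ and $G$ be sufficiently smooth families related in one of two ways:

- (i) $F$ is the restriction of $G$ to an invariant submanifold $\mathcal M$;
- (ii) a submersion $\rho$ satisfies $D\rho\,G=F\circ\rho$.

Let $\mathcal O$ and $\mathcal O'$ be equilibria or periodic orbits of $F$ and $G$ that correspond bijectively. Suppose the additional eigenvalues of $\mathcal O'$ are stable. Then $\mathcal O$ is a local bifurcation of a given type if and only if $\mathcal O'$ is. Moreover, if $\mathcal H$ and $\mathcal H'$ are corresponding orbits homoclinic to them, and $\mathcal H$ is transverse, then $\mathcal H'$ is transverse and of the same type.

*Proof.* The numbers $d$ and $u$ agree. For periodic orbits, use Poincaré sections that correspond under the inclusion or under $\rho$.

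In case (i), a centre manifold of $F$ is one of $G$. In case (ii), $\ker D\rho$ lies in the stable subspace, so $\rho$ maps a small centre manifold of $G$ diffeomorphically onto one of $F$. In both cases the reduced families agree. This proves the first claim.

Now consider homoclinic orbits in case (i). The space $TW^s_G+T\mathcal M$ is the whole tangent space at points of $\mathcal O$, because the normal eigenvalues are stable. By continuity, the same holds far forward on $\mathcal H$. At such a point,

$$TW^s_G+TW^u_G\supseteq TW^s_F+TW^u_F=T\mathcal M .$$

Together these give transversality at that point, and hence along the orbit.

In case (ii), $\rho$ maps $W^s_{G,\mathrm{loc}}$ into $W^s_{F,\mathrm{loc}}$. By a dimension count, $W^s_{G,\mathrm{loc}}$ is open in $\rho^{-1}(W^s_{F,\mathrm{loc}})$. Also, $\rho$ is a local diffeomorphism from $W^u_{G,\mathrm{loc}}$ to $W^u_{F,\mathrm{loc}}$. Transport by the linearised flows gives, along $\mathcal H'$,

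$$TW^s_G=(D\rho)^{-1}TW^s_F,\qquad D\rho\,(TW^u_G)=TW^u_F .$$

These identities imply transversality. ∎

## 4. The five constructions

**Proposition 8.** Let $\mathcal R'$ arise from $\mathcal R$ by one enlargement. Let $F$ be a family of $\mathcal R$, let $K\subset\Omega$ be compact, and let $k\ge1$. In case (A), assume that $Q$ is always stable or that $K$ is a point.

Then there is a neighbourhood $U$ of $K$ with the following property. For small $\varepsilon>0$, some family of $\mathcal R'$ has an attracting invariant $C^k$ manifold, parametrised by $U$, on which it restricts to a family $F_\varepsilon$. These restrictions extend jointly $C^k$ across $\varepsilon=0$, with $F_0=F$. Rate families give rate families. Except in case (D), the manifold is persistent.

In particular, each step yields an invariant manifold of dimension $\operatorname{rank}\mathcal R$ near an equilibrium. This is the form in which [BBH] treat E1–E6.

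*Proof.* We use one rescaling throughout. Write the concentrations of $Y$ as $y=\mu w$ with $\mu>0$. A reaction with reactant $a$ can be given the rate $k\,x^{a^X}w^{a^Y}$ for any $k>0$, by choosing the rate constant $k\mu^{-\sum_i a^Y_i}$. We call $k$ its *scaled constant*. For a network $N$ with constants $k_e$, put

$$g(x,w)=\sum_{e\in N}k_e\,x^{a_e^X}w^{a_e^Y}\gamma_e .$$

In every case except (D) we verify the hypotheses of Lemma 5 with $v=(\theta,\lambda)$, and check that $\dot\theta=F$ on the critical manifold at $\varepsilon=0$. The base point of the new class will be constant whenever $p$ is.

**(A).** The projection $S'\to S_Q$ is onto, with kernel $S'\cap\mathbb R^X\supseteq S$. So (1) says that $S'\cap\mathbb R^X=S$. Choose a linear map $L:S_Q\to\mathbb R^X$ with $(Ls,s)\in S'$.

For $w^\circ>0$, the class through $(p,\mu w^\circ)$ has coordinates $\theta\in S$ and $w\in w^\circ+S_Q$, given by

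$$x=p+\theta+\mu L(w-w^\circ),\qquad y=\mu w .$$

Keep the old rate constants, and give $N$ the scaled constants $\nu k_e$. Then

$$\dot\theta=f(x,\kappa)+\nu\,(g^X-Lg^Y)(x,w),\qquad\mu\dot w=\nu\,g^Y(x,w).\tag{4}$$

Take $\nu=\varepsilon$ and $\mu=\varepsilon^2$. At $\varepsilon=0$ the first equation is $\dot\theta=F$. For fixed $x$, the field $g^Y(x,\cdot)$ is the mass action field of $Q$ with constants $k_ex^{a_e^X}$.

If $Q$ is always stable, take $w^\circ$ in its distinguished class. The definition then supplies $w_0(\theta,\lambda)$ on all of $\Omega$.

If $K$ is a point, with concentration $x_0$, choose $k_e$ so that the constants $k_ex_0^{a_e^X}$ give $Q$ a linearly stable equilibrium $w^\circ$. The implicit function theorem supplies $w_0$ near $K$.

**(B).** Let $q$ be a mass action field of $Q$ with a linearly stable equilibrium $w^\circ$. The projection $S'\to S$ is onto, so (1) says that $S'\cap\mathbb R^Y=S_Q$. Choose a linear map $L:S\to\mathbb R^Y$ with $(s,Ls)\in S'$.

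Take $\mu=1/\varepsilon$. The class through $(p,w^\circ/\varepsilon)$ has coordinates $\theta\in S$ and $z\in w^\circ+S_Q$, given by

$$x=p+\theta,\qquad w=z+\varepsilon L\theta .$$

Give the modified old reactions the rates $r_j=\kappa_jx^{a_j}(w/w^\circ)^{\tilde a_j^Y}$. Let $Q$ contribute $\varepsilon^{-2}q(w)$ to $\dot y$. Then

$$\dot\theta=\sum_jr_j\gamma_j,\qquad
\varepsilon\dot z=q(z+\varepsilon L\theta)+\varepsilon^2\sum_jr_j(\tilde\gamma_j^Y-L\gamma_j).$$

At $\varepsilon=0$, the point $z=w^\circ$ is a linearly stable zero of the fast field, and there $\dot\theta=F$.

**(C).** Write $\pi(x,y)=x+Ly$. Since $\ker\pi=S_N\subseteq S'$ and $\pi S'=S$, we have $S'=\pi^{-1}(S)$.

Take $\mu=\varepsilon$. The class determined by $(p,0)$ has coordinates $\theta\in S$ and $w\in\mathbb R^Y$, with $x=p+\theta-\varepsilon Lw$. Let $(k_e)$ be a circulation on $N$, and give $N$ the scaled constants $k_e/\varepsilon$. Give the other reactions the rates $r_j=\kappa_jx^{\tilde a_j^X}w^{\tilde a_j^Y}$. As $\pi$ annihilates $S_N$,

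$$\dot\theta=\sum_jr_j\gamma_j,\qquad
\varepsilon^2\dot w=g^Y(x,w)+\varepsilon\sum_jr_j\tilde\gamma_j^Y .$$

For $x=p+\theta$, define $w_0$ by $\log w_0=L^{\mathsf T}\log x$. The point $z=(x,w_0)$ satisfies

$$z^a=x^{\pi a}\quad\text{for every complex }a.\tag{5}$$

So at $\varepsilon=0$ and $w=w_0$ we have $r_j=\kappa_jx^{a_j}$, and $\dot\theta=F$.

By (5), $z^a$ is constant on each connected component of $N$. Hence the fluxes $k_ez^{a_e}$ again form a circulation. Lemma 4 gives $g(z)=0$ and

$$D_wg^Y=P_{YY}\operatorname{diag}(1/w_0),$$

where $P_{YY}$ is the $Y\times Y$ block of $P$.

A nonzero vector $(0,\xi)$ is orthogonal to $\mathbb R^X$, so it cannot also be orthogonal to the complement $S_N$. By (2), the symmetric part of $P_{YY}$ is therefore negative definite. Thus $s^{\mathsf T}\operatorname{diag}(1/w_0)s$ is a strict Lyapunov function for $D_wg^Y$, which is Hurwitz.

**(M).** The old reactions appear in $Q$ as $0\to\tilde\gamma_j^Y$. Since $Q$ has an equilibrium for all rate constants, every positive combination of the $\tilde\gamma^Y_j$ lies in the $Y$-projection of $S_N$. That projection therefore equals $S_Q$.

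Write $\pi(x,y)=x+Ly$. The isomorphism $(x,y)\mapsto(\pi(x,y),y)$ takes $S_N$ onto $0\times S_Q$, and hence takes $S'$ onto $S\times S_Q$.

Take $\mu=\varepsilon$, and take $w^\circ$ in the distinguished class of $Q$. The class through $(p-\varepsilon Lw^\circ,\varepsilon w^\circ)$ has coordinates $\theta\in S$ and $w\in w^\circ+S_Q$, with $x=p+\theta-\varepsilon Lw$. Keep the constants $\kappa_j$, and give $N$ the scaled constants $k_e=1$. Then

$$\dot\theta=f(x,\kappa),\qquad
\varepsilon\dot w=\sum_j\kappa_jx^{a_j}\tilde\gamma_j^Y+g^Y(x,w).$$

At $\varepsilon=0$ the first equation is $\dot\theta=F$. The fast field is a mass action field of $Q$ whose constants depend smoothly on $(\theta,\lambda)$. Since $Q$ is always stable, the required $w_0$ exists.

**(D).** Discard the parameters whose class is empty. By a partition of unity and a translation of $\theta$, we may assume $p(\lambda)>0$, keeping $p$ constant if it was constant. Put

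$$\varphi=\sum_{i\in I}p_ie_i+\sum_{j\in J\setminus I}p_j\sigma_j .$$

This vector is positive on $I$ and zero elsewhere, and $\varphi-p^J\in S$. Give the outflows the constant $\varepsilon$ and the inflows the constants $\varepsilon\varphi_i$. Then $\dot x=f(x,\kappa)+\varepsilon(\varphi-x^J)$.

Since $\theta^J\in S$ for $\theta\in S$, the affine space $p+S$ is invariant. On it,

$$F_\varepsilon=F+\varepsilon(\varphi-p^J-\theta^J).$$

We have $S'=S+\mathbb R^J$, and $s^J\equiv s\pmod S$ for $s\in S'$. Also, $D_xf$ takes values in $S$. So the linearised flow acts on $S'/S$ as multiplication by $e^{-\varepsilon t}$, and the manifold is attracting. ∎

## 5. Attaching a module that is only stable

In (A), the effective rate constants $k_ex^{a_e^X}$ of $Q$ vary along a nonconstant orbit of $\mathcal R$. They may leave the region where $Q$ has a stable equilibrium, so the preceding construction can fail. We therefore make the module slow, so that it responds only to their averages.

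**Proposition 9.** Theorem 1 holds for a single step (A).

*Proof.* Let $q(w)=\sum_ek_e^*w^{a_e^Y}\gamma_e^Y$ have a linearly stable equilibrium $w^\circ$. Let $\mathcal O$ be the equilibrium or periodic orbit of the feature. Let $x_{\mathcal O}(t)$ be the corresponding solution and $T$ its period; for an equilibrium take $T=1$. Put

$$m_e=\frac1T\int_0^Tx_{\mathcal O}(t)^{a_e^X}dt>0,\qquad k_e=k_e^*/m_e .$$

In (4), take $\mu=\varepsilon$ and $\nu=\eta\varepsilon$. For fixed $\eta>0$, this is a smooth regular perturbation of the skew product

$$\dot\theta=F(\theta,\lambda),\qquad\dot w=\eta\,g^Y(p(\lambda)+\theta,w).\tag{6}$$

By Lemma 6, it suffices to find a feature of the same type in (6) for one $\eta>0$.

*Step 1: averaging.* Let $x(t)$ be $x_{\mathcal O}(t)$ or, if there is one, the given homoclinic solution. The latter converges exponentially to shifts $x_{\mathcal O}(t+\tau_\pm)$ as $t\to\pm\infty$, because $\mathcal O$ is then hyperbolic. In both cases the integrals $\int_0^t(x(s)^{a_e^X}-m_e)\,ds$ are bounded on $\mathbb R$. Hence

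$$\Phi(t,w)=\int_0^t\bigl(g^Y(x(s),w)-q(w)\bigr)ds\in S_Q$$

and its $w$-derivatives are bounded for $t\in\mathbb R$ and $w$ near $w^\circ$.

Substitute $w=z+\eta\Phi(t,z)$ in

$$\dot w=\eta\,g^Y(x(t),w).\tag{7}$$

This gives

$$(\mathrm{Id}+\eta D_z\Phi)\dot z=\eta\bigl[q(z)+g^Y(x,z+\eta\Phi)-g^Y(x,z)\bigr].$$

So $\dot z=Z(t,z):=\eta q(z)+\eta^2r(t,z,\eta)$, where $r$ and $D_zr$ are bounded uniformly for small $\eta$.

*Step 2: a unique bounded solution.* Choose an inner product on $S_Q$ and constants $\alpha,R>0$ such that $\langle Dq(z)s,s\rangle\le-2\alpha|s|^2$ whenever $|z-w^\circ|\le R$. For small $\eta$, on this ball,

$$\langle D_zZ\,s,s\rangle\le-\alpha\eta|s|^2,\qquad|Z(t,w^\circ)|\le C\eta^2 .$$

The ball of radius $C\eta/\alpha$ about $w^\circ$ is therefore forward invariant. Solutions in the ball of radius $R$ approach each other at the rate $e^{-\alpha\eta t}$. So the solutions starting from $w^\circ$ at time $-n$ converge, as $n\to\infty$, to a solution defined on all of $\mathbb R$. By the same contraction, it is the only solution that stays in the ball of radius $R$ for all time.

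Returning to $w$, for small $\eta$ we obtain:

> (∗) Equation (7) has exactly one solution with $|w(t)-w^\circ|\le R/2$ for all $t\in\mathbb R$. The solutions of its variational equation decay exponentially.

Fix $\eta$ so that (∗) holds for each of the at most two choices of $x(t)$. It then also holds for their time shifts.

*Step 3: lifting the orbits.* Let $w_{\mathcal O}$ be the solution in (∗) for $x_{\mathcal O}$. By uniqueness it is $T$-periodic, and it is constant if $\mathcal O$ is an equilibrium. We obtain an orbit $\mathcal O'$ of (6) that projects bijectively onto $\mathcal O$. By (∗), its additional eigenvalues are stable.

Now let $w(t)$ be the solution in (∗) for the homoclinic solution. The shifts $w(t+nT)$ are bounded and equicontinuous. Every subsequential limit as $n\to\pm\infty$ solves (7) with $x(t)=x_{\mathcal O}(t+\tau_\pm)$, and stays within $R/2$ of $w^\circ$. By uniqueness it equals $w_{\mathcal O}(t+\tau_\pm)$. So the lifted solution is homoclinic to $\mathcal O'$.

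Lemma 7(ii), applied to the projection $(\theta,w,\lambda)\mapsto(\theta,\lambda)$, gives the required feature of (6). ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Features and their types are defined in every dimension, and each step produces a smooth mass action family. So by induction it suffices to treat one step. Case (A) is Proposition 9.

In the other cases, apply Proposition 8 with $K$ the support of the feature and $k$ large. By Lemma 6, $F_\varepsilon$ has a feature of the same type for small $\varepsilon>0$. The invariant manifold is attracting, so Lemma 7(i) transfers the feature to the family of $\mathcal R'$. ∎

If every module in (A) is always stable, the same argument applies with $K$ a finite union of supports. Finitely many features are then inherited by one family. For $c=0$, this preserves the coexistence of hyperbolic equilibria, hyperbolic periodic orbits and transverse homoclinic orbits.

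**Proof of Theorem 2.** Say that $\mathcal R'$ *emulates* $\mathcal R$ if, for all $F,K,k,\delta$, there are a family $F'$ of $\mathcal R'$, a compact set $K'$, an integer $k'\ge k+1$ and $\delta'>0$ with the following property. The conclusion of Theorem 2 holds, with $\iota$ taking values in $K'$, when $F'$ is replaced by any $C^{k'}$ family $G$ defined near $K'$ with $\|G-F'\|_{C^{k'}(K')}<\delta'$.

By Proposition 8 and persistence, each permitted step other than (D) gives an emulation.

Emulation is transitive. Suppose $\mathcal R''$ emulates $\mathcal R'$ and $\mathcal R'$ emulates $\mathcal R$. Given $(F,K,k,\delta)$, obtain $(F',K',k',\delta')$, and from these obtain $(F'',K'',k'',\delta'')$. A family $G$ close to $F''$ has an attracting invariant embedding $\iota_2$ such that $\iota_2^*G$ is $\delta'$-close to $F'$ in $C^{k'}(K')$. So $\iota_2^*G$ has an attracting invariant embedding $\iota_1$, and $\iota_2\circ\iota_1$ satisfies the required estimate. The normal linearised flow of this composite is block triangular, with bounded coefficients and exponentially contracting diagonal blocks. Hence its image is attracting.

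This proves the theorem when (D) is absent. For a final step (D), Proposition 8 gives an attracting invariant manifold carrying a family $\delta'$-close to $F'$ in $C^{k'}(K')$. Compose the embeddings once more. All the constructions take rate families to rate families. ∎

The manifold produced by (D) attracts only at rate $\varepsilon$, so it need not be normally hyperbolic. This is why (D) comes last in Theorem 2, and why Theorem 1 is formulated on centre manifolds.

**Proof of Theorem 3.** Theorem 1 shows that statement 1 implies statements 2 and 3.

Conversely, suppose $Q$ is not stable. Let $m_0$ be its number of reactions plus its number of species, and take $m>m_0$. Define a one-species network $\mathcal R_m$ by taking, for $0\le i\le m+1$, the reaction $i\mathsf X\to(i+1)\mathsf X$ if $i$ is even and $i\mathsf X\to(i-1)\mathsf X$ if $i$ is odd. For small $\lambda$,

$$\dot x=(1-x)^{m+1}+\sum_{i=0}^{m-1}\lambda_i(x-1)^i$$

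is a rate family of $\mathcal R_m$, since the coefficient of $x^i$ has sign $(-1)^i$. At $(x,\lambda)=(1,0)$ it has a local bifurcation of type $(\Sigma_m,0)$, where

$$\Sigma_m=\{h=h'=\dots=h^{(m)}=0,\ h^{(m+1)}\ne0\}.$$

The disjoint union $\mathcal R_m\sqcup Q$ has the form of both (A) and (B), and satisfies (1). Suppose it had a bifurcation of type $(\Sigma_m,0)$. Its Jacobian there is block diagonal, with one zero eigenvalue and all other eigenvalues stable. Since $Q$ is not stable, the zero belongs to the block of $Q$. By Lemma 7(ii), a family of $Q$ has a bifurcation of type $(\Sigma_m,0)$.

Every family of $Q$ is pulled back from the family whose $m_0$ parameters are $\kappa$ and $p$ themselves. Pulling back a centre manifold of the latter, we see that the jet map of the reduced family has rank at most $1+m_0$. It cannot be transverse to $\Sigma_m$, which has codimension $m+1$. So statements 2 and 3 both fail. ∎

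Condition (1) cannot simply be omitted from (A) either. The network $\mathsf U+2\mathsf V\to3\mathsf V$, $\mathsf V\to\mathsf U$ has a fold [BBH, §3.3]. After adding $0\rightleftharpoons\mathsf V$, the equations are

$$\dot u=-\kappa_1uv^2+\kappa_2v,\qquad\dot u+\dot v=\kappa_3-\kappa_4v .$$

The Jacobian determinant is $\kappa_1\kappa_4v^2>0$, so no fold remains.

## 7. Consequences and examples

**Corollary 10.** Let $\mathcal R$ be a subnetwork of a weakly reversible network $\mathcal R'$. Suppose every linear conservation law of $\mathcal R$, that is, every vector of $S^\perp$, extends to one of $\mathcal R'$. Then $\mathcal R'$ inherits every feature of $\mathcal R$.

*Proof.* Let $Y$ be the set of species not in $\mathcal R$. The network $Q=\mathcal R'|_Y$ is weakly reversible, hence stable. The hypothesis on conservation laws gives $S'\cap\mathbb R^X=S$, which is (1). Apply Theorem 1 with (A). ∎

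**Corollary 11.** Let $N$ be any weakly reversible subnetwork of any network $\mathcal R'$. Choose species $Y$ whose rows form a basis of the row space of the stoichiometric matrix of $N$. Let $X$ be the remaining species, and let $\pi$ project onto $\mathbb R^X$ along $S_N$. Then Theorems 1 and 2 hold with $\mathcal R=\pi(\mathcal R')$.

*Proof.* The choice of $Y$ gives $\mathbb R^{X\cup Y}=\mathbb R^X\oplus S_N$, and $\pi$ makes the reactions of $N$ trivial. So this is a step (C). ∎

Approximating higher-order reactions by bimolecular ones is an old idea; see [W, P] and their references. Our theorems give the following form of it.

**Corollary 12.** Let $\mathcal R$ have nonnegative integer complexes. There is a mass-conserving network $\mathcal R'$, consisting only of reversible binding reactions $\mathsf A+\mathsf B\rightleftharpoons\mathsf C$ (possibly with $\mathsf A=\mathsf B$), for which Theorems 1 and 2 hold.

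*Proof.* Pad all complexes with one new species, so that they have a common molecularity $n\ge2$. The rank is unchanged, so this is (B). Add all reverse reactions, using (A) with $Y=\emptyset$.

For each multiset $s$ of species with $2\le|s|\le n$, introduce a new species $[s]$. For $|s|=1$, let $[s]$ be the species itself. For $|s|\geq 2$, choose an element $\mathsf X_s$ of $s$ and put $\beta(s)=[s-\mathsf X_s]+\mathsf X_s$.

Let $N=\{\beta(s)\rightleftharpoons[s]\}$. On the new species, its forward reaction vectors form a unitriangular matrix when ordered by $|s|$. So $S_N$ is complementary to the space of old species, and $\pi[s]=s$.

Replace each old pair $a\rightleftharpoons b$ by $[a]\rightleftharpoons\beta(b)$, and add $N$. This is a step (C). Giving $[s]$ the mass $|s|$ makes every reaction conserve mass. ∎

**Example 13 (beyond E1–E6).** The Brusselator

$$0\rightleftharpoons\mathsf U,\qquad\mathsf U\to\mathsf V,\qquad2\mathsf U+\mathsf V\to3\mathsf U$$

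has a supercritical Hopf bifurcation [BBH, §4.2]. By (C) with $\pi\mathsf Y=2\mathsf U$, so does

$$0\rightleftharpoons\mathsf U,\qquad\mathsf U\to\mathsf V,\qquad2\mathsf U\rightleftharpoons\mathsf Y,\qquad\mathsf Y+\mathsf V\to\mathsf Y+\mathsf U .$$

This network does not inherit the bifurcation from any smaller network by E1–E6. To see this, consider the last step of such a sequence.

- The six reaction vectors form three opposite pairs in independent directions. Deleting one reaction therefore destroys all positive equilibria, which excludes E1.
- The network is not fully open, which excludes E2.
- It has three species and rank three, which excludes E3.
- A predecessor under E4, E5 or E6 would be bimolecular of rank at most two. Such networks have no limit cycles [BH, Theorem 6].

**Example 14 (ordered enzyme mechanisms).** In any network, replace a reaction $\mathsf U+\mathsf V\to\mathsf P+\mathsf W$ by the following mechanism, in which the enzyme $\mathsf E$ and its complexes are new species:

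$$\mathsf E+\mathsf U\rightleftharpoons\mathsf{EU},\qquad
\mathsf{EU}+\mathsf V\rightleftharpoons\mathsf{EUV}\to\mathsf{EW}+\mathsf P,\qquad
\mathsf{EW}\to\mathsf E+\mathsf W .$$

Theorems 1 and 2 apply. Insert the catalyst $\mathsf E$ by (B), then $\mathsf{EW}$ by (M) with $Q=\{0\rightleftharpoons\mathsf{EW}\}$, and finally $\mathsf{EU}$ and $\mathsf{EUV}$ by (C). The enlargements E1–E6 retain every old reactant complex, up to new species, whereas no reaction of this mechanism has both $\mathsf U$ and $\mathsf V$ as reactants.
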